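# The Computational Threshold of Exact Maximum-Likelihood MIMO Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum-likelihood (ML) detection of $p$ binary symbols from $n\approx\delta p$ noisy Gaussian measurements is an integer least squares problem. We show that for every $\delta>1/2$ its solution can be found in polynomial time, with high probability, down to a signal-to-noise ratio (SNR) of $(1+o(1))\log p$. This is half the SNR needed for perfect recovery. We then study exact decoders, which, like the sphere decoder, must return the ML solution on every input. We construct one whose running time is polynomial with high probability when the SNR exceeds $\max\{1,\delta^2/(2(\delta-1)_+^2)\}\log p$ by any constant factor. Assuming that the planted sparse vector problem is hard, we prove that this threshold is optimal for every $\delta>1/2$. Under that assumption, square systems have no efficient exact decoder at any logarithmic SNR.

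## I. Introduction

### A. Motivations

A MIMO receiver observes
$$y=A\beta+w,$$
where $\beta\in\{-1,1\}^p$ is the transmitted vector, $A\in\mathbb R^{n\times p}$ is a known channel matrix and $w\sim\mathcal N(0,\sigma_p^2I_n)$. For uniform $\beta$, the block error probability is minimized by
$$x^{\rm ML}=\arg\min_{x\in\{-1,1\}^p}\|y-Ax\|^2. \tag{1}$$
This problem is NP-hard in the worst case [2]. Hassibi and Vikalo [3] asked how hard it is for a random channel and analyzed the sphere decoder. Jaldén and Ottersten [4] then showed that the expected complexity of that decoder is exponential at every fixed SNR.

Much later work concerns detectors that recover $\beta$. Put $\delta_p=n/p$ and $\mathrm{SNR}=\delta_p/\sigma_p^2$. Hu and Lu [1] studied the box relaxation, which solves (1) over $[-1,1]^p$ and takes signs. They proved a Poisson law for its number of errors and located its perfect recovery threshold, which is $\mathrm{SNR}=4\log p$ for square systems. ML detection needs only $2\log p$ [5]. Papailiopoulos [6] recently attained $2\log p$ in polynomial time for square systems.

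These results leave the complexity of (1) open in two respects. First, they solve (1) only when its solution is $\beta$. Below $2\log p$ the ML solution contains errors, whose positions depend on the interference between symbols. Second, their detectors cannot tell whether they have solved (1). The question in [3] concerns algorithms that are always right and whose running time is random. This paper addresses both points.

### B. Main Results

The following assumptions are in force throughout.

- **(A.1)** The entries of $A$ are i.i.d. $\mathcal N(0,1/p)$, $\beta$ is uniform, and $A,\beta,w$ are independent.
- **(A.2)** $\delta_p\to\delta\in(1/2,\infty)$.
- **(A.3)** $\mathrm{SNR}/(2\log p)\to\alpha\in(0,\infty)$.

Thus perfect recovery sets in at $\alpha=1$. We write w.h.p. for "with probability tending to one". Computation is over the reals, with Gaussian sampling and singular value decompositions counted as polynomial-time operations.

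Let $x^0$ be the output of the box-relaxation decoder. We refine it by parallel interference cancellation [7]:
$$x^{t+1}=\operatorname{sign}\big(\delta_px^t+A^\top(y-Ax^t)\big),\qquad \widehat\beta=x^{\lceil\log_2p\rceil}. \tag{2}$$

**Theorem 1.** *If $\mathrm{SNR}\ge\log p+3\log\log p$, then $\widehat\beta=x^{\rm ML}$ w.h.p. If $\alpha\le1/2$, then w.h.p. the two vectors differ in at most $p^{1-2\alpha+o(1)}$ positions, so (1) can be solved w.h.p. in time $\operatorname{poly}(p)\exp(p^{1-2\alpha+o(1)})$.*

In particular, the limit law of [1] holds at the optimal SNR, where no detector has a larger success probability than ML.

**Corollary 1.** *If $\mathrm{SNR}=2\log p-\log\log p-\log4\pi+2x$ for a fixed $x$, the number of errors of $\widehat\beta$ and of $x^{\rm ML}$ converges in law to $\mathrm{Poisson}(e^{-x})$. Both recover $\beta$ with probability tending to $e^{-e^{-x}}$.*

An *exact decoder* is a possibly randomized algorithm that returns a minimizer of (1) on every input. It is *efficient* if its running time is at most $p^C$ w.h.p., for some constant $C$. An exact decoder with polynomial expected running time is efficient.

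Our lower bound for exact decoders rests on a testing problem. Fix $\varsigma\in(0,1)$ and a finitely supported random variable $\xi$ with $\mathbb E\xi=\mathbb E\xi^3=0$ and $\mathbb E\xi^2=1$. Let
$$X=\sqrt{(1-\varsigma)/\epsilon}\,B\xi+\sqrt\varsigma\,Z,$$
where $B\sim\mathrm{Bernoulli}(\epsilon)$, $Z\sim\mathcal N(0,1)$ and $\xi$ are independent. One observes $Y\in\mathbb R^{N\times d}$. Under the *null* law its entries are i.i.d. standard normal. Under the *planted* law a uniform unit vector $u$ is drawn, and the rows are independent copies of $Xu+\mathcal N(0,I-uu^\top)$. The column space of $Y$ then contains a noisy sparse vector.

**Conjecture 1 (planted sparse vector).** *If $d\le N$ and $d\epsilon\ge N^{1/2+c}$ for some $c>0$, no polynomial-time test, even with polynomial-size advice, distinguishes the two laws with error probability tending to zero as $N\to\infty$.*

Define
$$\alpha_c(\delta)=\max\Big\{\frac12,\ \frac{\delta^2}{4(\delta-1)^2}\Big\}\ \text{ for }\delta>1,\qquad \alpha_c(\delta)=\infty\ \text{ for }\delta\le1.$$

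**Theorem 2.**

*(a) If $\alpha>\alpha_c(\delta)$, an efficient exact decoder exists.*

*(b) If $\alpha<\alpha_c(\delta)$ and Conjecture 1 holds, no efficient exact decoder exists.*

*Remark 1.* For $\delta\ge2+\sqrt2$ the threshold is $\mathrm{SNR}=\log p$. For smaller $\delta$ there is a range $1/2<\alpha<\alpha_c(\delta)$ in which the ML solution is easy to find but, under the conjecture, hard to certify. For $\delta<2$ this range extends into the perfect recovery regime.

*Remark 2.* Only Theorem 2(b) is conditional. It implies $\mathsf P\ne\mathsf{NP}$, so some assumption is needed. The boundary $d\epsilon\approx\sqrt N$ was identified by Mao and Wein [8], who gave an algorithm and a matching low-degree lower bound for a symmetric prior; see also [9], [10]. We need asymmetric $\xi$, and Appendix B verifies the same low-degree bound in that case. This is evidence for the conjecture and not a proof. The noise $\varsigma$ keeps the problem outside the range of known lattice attacks [11].

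### C. Related Work

The closest algorithmic result is [6], which treats $\delta=1$ and $\mathrm{SNR}\ge2\log p$. It combines a coarse estimate with local refinement, controlled by bounds that hold uniformly over error sets. We keep this structure but center the analysis at the ML solution instead of $\beta$. Iterations of the type (2) were analyzed for strongly overdetermined systems in [12]. Tightness conditions for semidefinite relaxations, such as those in [13], certify optimality when the solution is $\beta$. At fixed SNR, the error rate of (1) is bounded in [14].

Several tools come from other fields. Lemma 3 is an isolation argument in the style of Beier and Vöcking [15]. Our decoder certifies a bound on sparse singular values. The range in which this can be done was found by Diakonikolas, Hopkins, Pensia and Tiegel [9]; we give a direct proof of the case we need, using a rearrangement familiar from tensor problems [16]. The idea of hiding a good solution by rotating a subspace is due to Bandeira, Kunisky and Wein [17]. To reach $\alpha=1/2$, we plant on logarithmically many scales at once.

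## II. Roadmap of Analysis

This section states three propositions and deduces the main results from them. The propositions are proved in Sections III–V.

We write $L=\log p$ and, in formulas, $\delta$ for $\delta_p$. Constants $C,c>0$ may change from line to line, $\widetilde O$ hides powers of $L$, and $|v|$ is the number of nonzero entries of $v$. We often use the following fact [18]: for $d\le N$, the singular values of an $N\times d$ standard Gaussian matrix lie in
$$\big[\sqrt N-\sqrt d-t,\ \sqrt N+\sqrt d+t\big]\quad\text{with probability at least }1-2e^{-t^2/2}. \tag{3}$$

### A. An Equivalent Quadratic Problem

After changing the signs of columns, we may take $\beta=\mathbf 1$. Write $x=\mathbf 1-2v$ with $v\in\{0,1\}^p$, and put
$$g=A^\top w,\qquad b=g+\delta\mathbf 1,\qquad E=A^\top A-\delta I,\qquad f(v)=b+2Ev.$$
Then (1) asks for the minimizer $v^{\rm ML}$ of
$$F(v)=\tfrac14\big(\|w+2Av\|^2-\|w\|^2\big)=g^\top v+\|Av\|^2=b^\top v+v^\top Ev.$$
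For binary $v$ and $v+\Delta$,
$$F(v+\Delta)-F(v)=f(v)^\top\Delta+\Delta^\top E\Delta. \tag{4}$$
A step of (2) maps $v$ to the indicator vector $\mathbb 1\{f(v)<0\}$. Ties have probability zero and are ignored.

We condition on $w$ and assume $\|w\|^2=n\sigma_p^2(1+O(p^{-1/4}))\asymp p/L$, which holds w.h.p. Write $A=A^\perp+wg^\top/\|w\|^2$. The columns of $A^\perp$ are independent Gaussian vectors in $w^\perp$, and are independent of $g$. Set
$$\rho=\sqrt L\,e^{-\mathrm{SNR}/2}=p^{-\alpha+o(1)},\qquad m=p\rho^2,\qquad k_*=\lceil mL^{1.2}\rceil .$$
The $b_i$ are i.i.d. $\mathcal N(\delta,\|w\|^2/p)$. Their density is at most $C\rho$ on $(-\infty,2/L]$ and at least $c\rho$ on $[-2/L,2/L]$, and $\mathbb P(b_i\le2/L)\le C\rho/L$.

**Lemma 1.** *Let $\omega(k)=\sqrt{(k/p)\log(ep/k)}$. The following hold w.h.p.*

*(a) $\|A\|\le C$ and $\|g\|_\infty\le C$. For all $1\le k\le p/2$ and all $u,u'$ with $|u|,|u'|\le k$, we have $|u^\top Eu'|\le C\omega(k)\|u\|\|u'\|$.*

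*(b) Every $v\in[0,1]^p$ with $\|w+2Av\|\le\|w\|$ satisfies $\|v\|^2\le Cp/L$.*

*(c) For fixed $h<\delta$, $\#\{i:b_i\le h\}\le p^{1-\alpha(1-h/\delta)^2+o(1)}$, with equality if the limiting exponent is positive.*

*Proof.* Part (a) follows from (3), the Gaussian tail bound and a union bound over supports. Part (c) concerns a binomial variable with the stated mean. For (b), the nonnegative unit vectors have Gaussian width at most $\sqrt{p/2}$. Gordon's inequality [19] therefore gives, w.h.p., $\|Av\|\ge(\sqrt\delta-\sqrt{1/2}-o(1))\|v\|$ for all $v\ge0$. The hypothesis implies $\|Av\|\le\|w\|$. ∎

### B. The Margins of a Surrogate Solution

Let $T=\{i:b_i\le2/L\}$, and let $\hat v$ minimize $F$ among binary vectors supported in $T$. Define its *margins* and their counting function by
$$\mu_i=(1-2\hat v_i)f_i(\hat v),\qquad \nu(h)=\#\{i:\mu_i\le h\}.$$
The margins have density about $\rho$ near zero. Flipping $k$ coordinates therefore costs at least about $k^2/(p\rho)$ in the linear term of (4), while the quadratic term can return about $k\sqrt{k/p}$. The two balance at $k\approx m$, and $m$ passes through one at $\alpha=1/2$.

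**Proposition 1.** *For every fixed $K$, the following hold w.h.p.*

*(a) $|T|\le p\rho$ and $\mu_i\ge-C\sqrt{L/p}$ for all $i$. For $i\notin T$, $\mu_i\ge b_i-1/L\ge b_i/2$.*

*(b) $\nu(h)\le L^2p\rho h$ for all $h\in[\sqrt{L/p},1/L]$.*

*(c) $\sum_{i\in D}\mu_i\ge K|D|\,\omega(|D|)$ for every set $D$ with $k_*\le|D|\le p/\sqrt L$.*

**Lemma 2.** *W.h.p., $|v^{\rm ML}-\hat v|<k_*$, and the following holds for all integers $k\in[k_*,p/\sqrt L]$ and all $\tau\in[0,\omega(k)]$. If $v$ is binary, $|v-\hat v|\le2k$ and $v'=\mathbb 1\{f(v)<-\tau\}$, then $|v'-\hat v|<k$.*

*Proof.* Let $D$ be the support of $v^{\rm ML}-\hat v$. Lemma 1(b) gives $|D|\le Cp/L$. By (4) and Lemma 1(a), $\sum_D\mu_i\le C|D|\omega(|D|)$. Proposition 1(c) with $K$ large forces $|D|<k_*$.

Next let $D$ be any subset of the support of $v'-\hat v$, and let $\Delta'$ be the restriction of $v'-\hat v$ to $D$. For $i\in D$ we have $\Delta_i'f_i(v)\le\tau$ and $\Delta'_if_i(\hat v)=\mu_i$. Hence
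$$\sum_{i\in D}\mu_i\le\tau|D|-2\Delta'^\top E(v-\hat v). \tag{5}$$
If $|D|=k$, the right side is at most $Ck\omega(k)$, which contradicts Proposition 1(c). ∎

### C. A Semidefinite Certificate

For $z\in\{0,1\}^p$, let $H(z)$ be the increase of $\frac14\|y-Ax\|^2$ when the coordinates of $\widehat\beta$ marked by $z$ are flipped. This is a quadratic polynomial known to the receiver.

Consider linear functionals $\widetilde{\mathbb E}$ on polynomials of degree at most four, taken modulo $z_i^2=z_i$. For $k=1,\dots,p$, require
$$\widetilde{\mathbb E}1=1,\qquad \widetilde{\mathbb E}q^2\ge0\ \ (\deg q\le2),\qquad k-\tfrac12\le\widetilde{\mathbb E}\sum_iz_i\le k,\qquad \widetilde{\mathbb E}\Big(\sum_iz_i\Big)^2\le3k^2. \tag{6}$$
Let $\mathsf S_k$ be the minimum of $\widetilde{\mathbb E}H$ subject to (6). Evaluation at a point with $|z|=k$ is feasible, so $\mathsf S_k\le H(z)$ at all such points.

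The feasible set is bounded. The moments of i.i.d. $\mathrm{Bernoulli}((k-\frac14)/p)$ variables satisfy all its inequalities with slack at least $p^{-C}$. Thus this semidefinite program can be solved to inverse polynomial accuracy in polynomial time.

**Proposition 2.** *If $\alpha>\alpha_c(\delta)$, then w.h.p. $\mathsf S_k\ge p^{-1/2}$ for all $k$.*

### D. Hiding a Better Vector

**Proposition 3.** *Let $\alpha<\alpha_c(\delta)$. There are parameters covered by Conjecture 1, with $p^c\le N\le p^C$, and a randomized polynomial-time map $Y\mapsto(A',w,\Lambda)$ with the following properties, where $F'$ is the objective associated with $(A',w)$.*

*(a) Under the null law, $(A',w)$ has the law of $(A,w)$, and $\min F'>\Lambda$ w.h.p.*

*(b) Under the planted law, $\min F'\le\Lambda$ w.h.p.*

### E. Proof of the Main Theorems

*Theorem 1.* Apply Lemma 1(b) to the solution of the box relaxation. Its rounding has $O(p/L)$ errors, so the corresponding binary vector is within Hamming distance $O(p/L)$ of $\hat v$. By Lemma 2 with $\tau=0$, each step of (2) halves the bound on this distance until it is below $k_*$. Hence $\widehat\beta$ and $x^{\rm ML}$ differ in at most $2(k_*-1)\le2mL^{1.2}$ positions. If $\mathrm{SNR}\ge L+3\log L$, then $m\le L^{-2}$ and $k_*=1$. In general one can search the Hamming ball of this radius around $\widehat\beta$. ∎

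*Theorem 2(a).* Compute $\widehat\beta$ and approximate each $\mathsf S_k$ within $\frac14p^{-1/2}$. If all the computed values exceed $\frac12p^{-1/2}$, then $\widehat\beta$ solves (1), and the decoder returns it. Otherwise it runs exhaustive search. By Proposition 2, the search is needed with probability $o(1)$. ∎

*Theorem 2(b).* Suppose an efficient exact decoder exists. Given $Y$, apply Proposition 3, form $y=A'\mathbf 1+w$, and multiply the columns of $A'$ by independent random signs. Run the decoder for $p^C$ steps. Declare "null" if it halts and its output shows that $\min F'>\Lambda$.

Under the null law this happens w.h.p. Under the planted law it has probability $o(1)$, because the decoder is correct whenever it halts. This contradicts Conjecture 1. ∎

### F. Proof of Corollary 1

Here $k_*=1$ and $p\rho=O(L)$. W.h.p. both detectors have error vector $\hat v$, all margins are positive, and $\|f(\hat v)-b\|_\infty=\widetilde O(p^{-1/2})$ by Lemma 1(a). The probability that some $|b_i|$ is below $p^{-1/3}$ is $\widetilde O(p^{-1/3})$. Therefore $\hat v=\mathbb 1\{b<0\}$ w.h.p. Given $w$, the number of negative $b_i$ is binomial with mean $e^{-x}+o(1)$. ∎

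## III. The Distribution of the Margins

### A. An Isolation Lemma

By (4), flipping coordinate $i$ of $\hat v$ changes $F$ by $\kappa_i=\mu_i+E_{ii}$. This is nonnegative for $i\in T$. Let $P_h=\{i\in T:\kappa_i\le h\}$. Let $\mathcal G$ be the event that $|T|\le p\rho$ and $\|g\|_\infty\le C$; it holds w.h.p. by Markov's inequality and Lemma 1(a).

**Lemma 3.** *For $0<h\le1$, every index $i$ and every nonempty set $D$,*
$$\mathbb P(\mathcal G,\ i\in P_h\mid A^\perp)\le C\rho h,\qquad \mathbb P(\mathcal G,\ D\subset P_h\mid A^\perp)\le h^{-1}(C\rho h)^{|D|}.$$

*Proof.* Fix also the $g_j$ with $j\notin D$, taking $D=\{i\}$ for the first claim. On the region $D\subset T$, the set $T$ is fixed and the density of $g_D$ is at most $(C\rho)^{|D|}$. It remains to bound a Lebesgue measure. We have
$$F(v)=\|A^\perp v\|^2+\psi(g^\top v),\qquad \psi(t)=t+t^2/\|w\|^2 .$$
On $\mathcal G$ every relevant argument of $\psi$ is $O(p\rho)=o(\|w\|^2)$, so $\psi'\ge1/2$ there.

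For the first claim, let $\Phi_0$ and $\Phi_1$ be the minima of $F$ over vectors supported in $T$ with $v_i=0$ and $v_i=1$. Then $\Phi_0$ does not depend on $g_i$, while $\Phi_1$ increases in $g_i$ at rate at least $1/2$. Since $\kappa_i\ge|\Phi_1-\Phi_0|$, the admissible values of $g_i$ have measure at most $4h$.

For the second claim, fix the pattern $s=\hat v_D$. The minimizer with this pattern depends on $g_D$ only through $t=g_D^\top s$. For fixed $(s,t)$ and $i\in D$, the cost of flipping its $i$th coordinate is a monotone function of $g_i$ alone, with slope at least $1/2$ in absolute value. Thus $0\le\kappa_i\le h$ confines $g_i$ to an interval of length $2h$ determined by $(s,t)$.

If $s=0$, the volume is at most $(2h)^{|D|}$. Otherwise, replace one coordinate in the support of $s$ by $t$. This change of variables has unit Jacobian, so the volume is at most $C|D|(2h)^{|D|-1}$. Now sum over the $2^{|D|}$ patterns. ∎

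### B. Proof of Proposition 1

(a) For $i\in T$, Lemma 1(a) gives $\mu_i\ge-|E_{ii}|\ge-C\sqrt{L/p}$. For $i\notin T$,
$$(E\hat v)_i=\langle a_i^\perp,A\hat v\rangle+g_i\,g^\top\hat v/\|w\|^2 ,$$
where $a_i^\perp$ is the $i$th column of $A^\perp$. Given $g$ and the columns in $T$, the first term is a centered Gaussian of variance $O(\rho)$. The second is $O(\rho L)$. Hence $|\mu_i-b_i|\le C\sqrt{\rho L}\le1/L$ for all $i\notin T$, w.h.p.

(b) Let $\mathcal G'$ be the event on which (a) and Lemma 1(a) hold. On it, $\nu(h)\le|P_{Ch}|$ for $h\in[\sqrt{L/p},1/L]$. Lemma 3 gives
$$\mathbb E[\nu(h);\mathcal G']\le Cp\rho h \tag{7}$$
in this range. Apply Markov's inequality at $O(L)$ dyadic values of $h$.

(c) We may take $K$ large. By (a), it suffices to show $\nu(4K\omega(k))\le k/2$ for all $k\in[k_*,p/\sqrt L]$. Consider first the $k\in[2^jk_*,2^{j+1}k_*]$ with $4K\omega(k)\le1/L$. By (7) and monotonicity, the inequality fails on $\mathcal G'$ for one of them with probability at most $CK\sqrt{mL/(2^jk_*)}$. The sum over $j\ge0$ is $O(L^{-0.1})$.

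If $4K\omega(k)>1/L$, then $k\ge p/L^4$, while $\omega(k)=o(1)$. In this case (a) and Lemma 1(c) give $\nu(4K\omega(k))\le\#\{i:b_i\le\delta/2\}\le p^{1-c}\le k/2$. ∎

## IV. Certifying Optimality

This section proves Proposition 2. Since $\alpha>1/2$, w.h.p. $\widehat\beta=\mathbf 1-2\hat v$ and all margins are positive. Thus
$$H(z)=\mu^\top z+\Delta^\top E\Delta,\qquad \Delta_i=(1-2\hat v_i)z_i .$$
Let $\widetilde{\mathbb E}$ satisfy (6). It obeys the Cauchy–Schwarz inequality for vectors of polynomials of degree at most two. Also $0\le\widetilde{\mathbb E}z_i\le1$ and $\widetilde{\mathbb E}z_iz_j=\widetilde{\mathbb E}(z_iz_j)^2\ge0$. None of the high-probability events below depends on $k$ or $\widetilde{\mathbb E}$.

### A. Few Flips

Suppose $k\le\sqrt p/L^3$, and put $h=kL/\sqrt p$. Proposition 1(b) gives $\nu(h)\le L^3\sqrt m\,k\le k/4$. The entries of $E$ are $O(\sqrt{L/p})$, so
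$$\widetilde{\mathbb E}H\ge h\big(k-\tfrac12-\nu(h)\big)-Ck^2\sqrt{L/p}\ge\frac{k^2}{\sqrt p}\Big(\frac L4-C\sqrt L\Big)\ge p^{-1/2}.$$

### B. Many Flips

Now suppose $k>\sqrt p/L^3$. As $\alpha>\alpha_c(\delta)$, there are constants $h_1\in(1,\delta)$ and $h_2\in(0,\delta/2)$ with
$$\alpha(1-h_1/\delta)^2>\tfrac14,\qquad \alpha(1-2h_2/\delta)^2>\tfrac12 .$$
Let $I$ index the $d=\lfloor p^{3/4-c}\rfloor$ smallest $b_i$, with $c<1/4$ small, and let $I'$ be its complement. By Lemma 1(c), w.h.p. $b_i>h_1$ on $I'$. Also $\nu(h_2)\le\#\{i:b_i\le2h_2\}=o(k)$. Let $u$ and $u'$ be the restrictions of $\Delta$ to $I$ and $I'$.

We claim that w.h.p.
$$\|Ax\|^2+\sum_ig_ix_i^2\ge c\|x\|^2\quad\text{for all real }x\text{ supported in }I'. \tag{8}$$
Fix a small $\eta>0$. The set $Q=\{i\in I':g_i<-\eta\}$ has size $o(p)$. Project $A^\perp x$ away from the columns of $A^\perp$ outside $Q$. At least $n-1-p$ dimensions remain, so (3) gives $\|Ax\|^2\ge(\delta-1-o(1))\|x_Q\|^2$. It also gives $\|Ax\|^2\ge c'\|x\|^2$ with $c'=(\sqrt\delta-1)^2/2$.

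Combine these bounds with weights $1-t$ and $t$, where $t>0$ satisfies $(1-t)(\delta-1)>\delta-h_1$. Since $g_i>h_1-\delta$ on $Q$, any $\eta<tc'$ yields (8).

On $I'$ we have $\mu_i\ge b_i-1/L$, so (8) applies to the part of $H$ involving only $u'$. On $I$ we have $\|E_{II}\|=o(1)$, and all but $o(k)$ margins exceed $h_2$. Therefore
$$\widetilde{\mathbb E}H\ge ck+2\,\widetilde{\mathbb E}\,u^\top E_{II'}u'. \tag{9}$$

### C. The Cross Term

It remains to show that the last term of (9) is $o(k)$. If $k\ge dL$, Cauchy–Schwarz bounds it by $C\sqrt{dk}=o(k)$. Assume $k<dL$, and write
$$E_{II'}=g_Ig_{I'}^\top/\|w\|^2+p^{-1/2}\Sigma^{1/2}\Gamma,\qquad \Sigma=(A_I^\perp)^\top A_I^\perp .$$
Here $\Gamma$ is a standard Gaussian matrix with columns $\gamma_j\in\mathbb R^d$, $j\in I'$. The first summand contributes $O(k^2L/p)=o(k)$. For the second we use a bound proved in Appendix A.

**Lemma 4.** *Let $\sqrt p\le d\le p$ and $W_j=\gamma_j\gamma_j^\top-I_d$. Let $M$ be the block matrix with $M_{jl}=W_lW_j$ for $j\ne l$ and $M_{jj}=0$. Then $\|M\|=\widetilde O(d\sqrt p)$ w.h.p.*

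Put $\bar u=\Sigma^{1/2}u$ and $X=\widetilde{\mathbb E}\sum_{j\in I'}z_j\langle\gamma_j,\bar u\rangle^2$. Since $u_j'=z_j=z_j^2$ on $I'$, Cauchy–Schwarz gives
$$|\widetilde{\mathbb E}\,\bar u^\top\Gamma u'|\le\sqrt{kX}.$$
As $\|\Sigma\|\le C$, we have $\widetilde{\mathbb E}\sum_jz_j\|\bar u\|^2\le Ck^2$. A second use of Cauchy–Schwarz gives
$$X\le Ck^2+\widetilde{\mathbb E}\Big\langle\bar u,\sum_jz_jW_j\bar u\Big\rangle\le Ck^2+C\sqrt k\,\Big(\widetilde{\mathbb E}\Big\|\sum_jz_jW_j\bar u\Big\|^2\Big)^{1/2}.$$

Expand the last square. W.h.p. $W_j^2\preceq2d\,\gamma_j\gamma_j^\top+I_d$ for all $j$, so the diagonal terms contribute at most $2dX+Ck^2$. The other terms sum to $\sum_{j\ne l}(z_j\bar u)^\top M_{jl}(z_l\bar u)$ and contribute at most $Ck^2\|M\|$. Solving for $X$,
$$X\le Ck\big(k+d+\sqrt{k\|M\|}\big).$$
Now $k\|M\|=\widetilde O(d^2\sqrt p)=o(p^2)$, so $X=o(kp)$. The cross term is therefore $o(k)$, and (9) proves Proposition 2. ∎

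## V. The Lower Bound

This section proves Proposition 3. We first describe a general construction and then apply it to each of the two terms in $\alpha_c$.

### A. Planting by Rotation

A *frame* is a matrix with orthonormal columns. The *polar factor* of $Y$ is the frame $Y(Y^\top Y)^{-1/2}$.

**Lemma 5.** *For every $\eta>0$ there is $\eta'>0$ with the following property. Let $J\le L$, and let $d$, sizes $n_0,\dots,n_J\le p$ and positive weights $k_0,\dots,k_J$ satisfy*
$$\max\{d,k_l\}\le\eta'n_l,\qquad d^2\Big(\min_l\frac{k_l}{n_l}\Big)^3\ge p^c\sum_lk_l. \tag{10}$$
*Then an instance of Conjecture 1 with $p^c\le N\le p^C$ can be mapped in polynomial time to frames $U_l\in\mathbb R^{n_l\times d}$. Under the null law they are independent and uniform. Under the planted law there are, w.h.p., a unit vector $u$ and vectors $z_l\in\{0,1\}^{n_l}$ with*
$$\|z_l-\sqrt{k_l}\,U_lu\|\le\eta\sqrt{k_l}\qquad(0\le l\le J).$$

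*Proof.* Condition (10) implies $d\ge p^c$ and $k_l\ge p^c$. Put $\epsilon=L^{-1}\min_lk_l/n_l$ and fix a large constant $K$. Let $\zeta$ take the values $1,\,-1/K,\,-K$ with probabilities
$$\epsilon,\qquad \frac{\epsilon K^3}{K^2+1},\qquad \frac{\epsilon}{K^3+K},$$
and let it be zero otherwise. Then $\mathbb E\zeta=\mathbb E\zeta^3=0$, and the negative values contribute at most $2\epsilon/K$ to $\mathbb E\zeta^2$. Take $X$ to be $\zeta'=\zeta+\sqrt{\epsilon/K}\,Z$, normalized to unit variance. This has the form in Conjecture 1, with sparsity a constant multiple of $\epsilon$.

Let $r_l=\lfloor k_l/(n_l\epsilon)\rfloor$ and $N=\sum_lr_ln_l$. Then $d\le N\le\sum_lk_l/\epsilon$, so (10) gives $d\epsilon\ge N^{1/2+c'}$. Form matrices $Y_l\in\mathbb R^{n_l\times d}$ whose rows are sums of disjoint groups of $r_l$ rows of $Y$, divided by $\sqrt{r_l}$. Let $U_l$ be the polar factor of $Y_l$. Under the null law the $Y_l$ are independent standard Gaussian matrices, which proves the first claim.

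Under the planted law, fix $l$ and put $q=r_l\epsilon=(1-o(1))k_l/n_l$. Let $S_i$ be the sum of the variables $\zeta'$ in the $i$th group. Then
$$\sqrt{k_l/n_l}\;Y_lu=(1+O(1/K)+o(1))\,S .$$
Let $z_{l,i}$ indicate that the group contains a $\zeta$ equal to $1$. The number of such $\zeta$ differs from $z_{l,i}$ by at most $q^2$ in mean square. The rest of $S_i$ has mean $-q$ and variance at most $3q/K$. Hence $\mathbb E(S_i-z_{l,i})^2\le4q^2+6q/K$.

The fourth moments of $S_i$ and $z_{l,i}$ are $O_K(q)$. Chebyshev's inequality thus gives, w.h.p. for all $l$,
$$\|S-z_l\|^2\le(4\eta'+7/K)k_l,\qquad \|Y_lu\|^2=(1+o(1))n_l .$$
On $u^\perp$ the matrix $Y_l$ is Gaussian and independent of $Y_lu$. Its singular values are therefore distributed as those of a Gaussian matrix with one column rescaled by $1+o(1)$. By (3), $\|U_l-Y_l/\sqrt{n_l}\|\le2\sqrt{\eta'}$ w.h.p. for all $l$. Take $K$ large and $\eta'$ small. ∎

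The reduction samples $(A,w)$ itself. It selects a binary reference vector $v$, a subspace $\mathcal U\subset\mathbb R^n$ containing $w+2Av$, and disjoint blocks $I_l$ of $n_l$ indices on which $v$ vanishes. Let $\tilde A_l$ consist of the columns in $I_l$, projected onto $\mathcal U^\perp$. In both applications, the $\tilde A_l$ have independent $\mathcal N(0,P_{\mathcal U^\perp}/p)$ columns, conditionally on these selections and on the rest of $(A,w)$. If the blocks cannot be selected, the instance is left unchanged.

The reduction next computes frames $V_l\in\mathbb R^{n_l\times d}$ from $A$. It draws independent orthogonal matrices $O_l$, uniformly subject to $O_lU_l=V_l$. It obtains $A'$ by replacing each $\tilde A_l$ with $\tilde A_lO_l$.

Under the null law the $O_l$ are Haar distributed and independent of $(A,w)$. Hence $(A',w,v)$ has the law of $(A,w,v)$.

Under the planted law, let $z\in\{0,1\}^p$ equal $z_l$ on $I_l$ and zero elsewhere. The vectors $\chi_l=O_lz_l$ satisfy
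$$\|\chi_l-\sqrt{k_l}\,V_lu\|\le\eta\sqrt{k_l}. \tag{11}$$
Put $\chi=(\chi_l)_l$, $\tilde A=[\tilde A_0,\dots,\tilde A_J]$ and $\tilde E=\tilde A^\top\tilde A-\delta I$. Since $\|\chi\|^2=|z|$, expanding the square gives
$$F'(v+z)-F(v)=f(v)^\top z+\|P_{\mathcal U}Az\|^2+\chi^\top\tilde E\chi . \tag{12}$$

### B. The Case $\alpha(1-1/\delta)_+^2<1/4$

This case includes every $\alpha$ when $\delta\le1$. Choose constants $0<h<\vartheta<\min\{1,\delta\}$ and $a$ such that
$$\max\{3/4,\,1-\alpha\}<a<1-\alpha(1-h/\delta)^2 .$$
Take $v=0$, $\mathcal U=\operatorname{span}(w)$ and $J=1$. Using only $g$, select $n_0=\lfloor p^a\rfloor$ indices with $b_i\le h$ and $n_1=\lfloor\vartheta p\rfloor$ other indices with $b_i\le\delta+\eta$. This is possible w.h.p. Set
$$d=k_0=\lfloor\eta'n_0\rfloor,\qquad k_1=\frac{\vartheta}{\delta-\vartheta}\,k_0 .$$
Condition (10) holds because $k_0^4/p^3\asymp p^{4a-3}$.

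Let $V_0$ be a fixed frame, and let $V_1$ be the polar factor of
$$B=-(\tilde A_1^\top\tilde A_1)^{-1}\tilde A_1^\top\tilde A_0V_0 .$$
Given $\tilde A_1$, the $d=o(p)$ columns of $B$ are i.i.d. Gaussian with covariance $(\tilde A_1^\top\tilde A_1)^{-1}/p$. By (3) and the Marchenko–Pastur law, this covariance has norm $O(1/p)$ and trace $\vartheta/(\delta-\vartheta)+o(1)$. Gaussian concentration and a net argument give $\|B^\top B-(k_1/k_0)I\|=o(1)$ w.h.p.

The matrix $\tilde A_0V_0+\tilde A_1B$ is the projection of $\tilde A_0V_0$ onto an independent subspace of dimension $n-1-n_1$. Its norm is $\sqrt{\delta-\vartheta}+o(1)$. With (11), we obtain
$$\|\tilde A\chi\|^2\le(\delta-\vartheta+C\eta+o(1))k_0 .$$
Also $\|P_{\mathcal U}Az\|^2=(g^\top z)^2/\|w\|^2=o(k_0)$. For small $\eta$, (12) now gives
$$F'(z)\le(h-\delta)|z_0|+\eta|z_1|+\|\tilde A\chi\|^2+o(k_0)\le(h-\vartheta+C\eta+o(1))k_0\le-cp^a .$$

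Under the null law, Lemma 2 shows that $\min F\ge g^\top v^{\rm ML}\ge-C(p\rho+k_*)=-o(p^a)$ w.h.p. Proposition 3 follows with $\Lambda=-cp^a$. ∎

### C. The Case $\alpha<1/2$

Now $m\ge p^c$. We construct a reference vector within $O(m\rho L^{1.9})$ of the optimum, and plant a vector that improves on it by $cm\rho L^2$.

**Step 1: the reference vector.** Let $R=\lceil\log_2p\rceil+2$ and $s_t=\max\{k_*,\lceil2^{-t}p\rho\rceil\}$. Define
$$v^0=0,\qquad v^{t+1}=\mathbb 1\{f(v^t)<-\tau_t\},\qquad \tau_t=L^{0.1}\sqrt{s_t/p}.$$
Since $\tau_t\le\omega(s_{t+1})$, Lemma 2 gives $|v^t-\hat v|\le s_t$ for all $t\le R$, w.h.p. The reference vector is $v^R$.

**Lemma 6.** *W.h.p., $F(v^R)-\min F\le Cm\rho L^{1.9}$.*

*Proof.* Let $h=\rho L^{10}$ and $k=2k_*$. We first improve Lemma 1(a) on $P_h$. By (3), for $C$ large and any fixed $D$ with $|D|\le k$,
$$\mathbb P\Big(\|(A_D^\perp)^\top A_D^\perp-\delta I\|>C\sqrt{k\log L/p}\Big)\le L^{-20k}.$$
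Lemma 3 holds conditionally on $A^\perp$. The probability that $\mathcal G$ holds and this deviation occurs for some $D\subset P_h$ is therefore at most
$$L^{-20k}h^{-1}\sum_{j\le k}\binom pj(C\rho h)^j\le L^{-20k}h^{-1}(CmL^{10}/k)^k=o(1).$$
The rank-one part of $E_{DD}$ has norm $O(kL/p)$. Hence w.h.p.
$$\|E_{DD}\|\le C\sqrt{k_*\log L/p}\le C\rho L^{0.7}\qquad\text{for all }D\subset P_h\text{ with }|D|\le2k_* . \tag{13}$$

Consider the three vectors $v^{\rm ML}-\hat v$, $v^{R-1}-\hat v$ and $v^R-\hat v$. Each has at most $k_*$ nonzero entries. By (4) or (5), the margins on its support sum to at most $Ck_*\omega(k_*)\le Ck_*\rho L^{1.1}$. All margins exceed $-\rho$, and those outside $P_h$ exceed $h/2$. So each support has at most $Ck_*L^{-8}$ indices outside $P_h$.

For any $\Delta,\Delta'$ among the three vectors, (13) and Lemma 1(a) now give
$$|\Delta^\top E\Delta'|\le Ck_*\rho L^{0.7}+Ck_*L^{-4}\omega(k_*)\le Cm\rho L^{1.9}.$$
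Also $k_*\tau_{R-1}\le Cm\rho L^{1.9}$. Thus (4) and (5) yield $F(v^R)-F(\hat v)\le Cm\rho L^{1.9}$, and (4) yields $F(v^{\rm ML})-F(\hat v)\ge-k_*\rho-Cm\rho L^{1.9}$. ∎

**Step 2: columns with small margins.** Put $r^t=w+2Av^t$, $\mathcal U=\operatorname{span}(r^0,\dots,r^R)$ and $\mathcal Z=\{i:v_i^t=0\text{ for all }t\le R\}$. W.h.p. $|\mathcal Z|=p-o(p)$.

Condition on $w$, on $\mathcal Z$ and on the columns outside $\mathcal Z$. These data determine all the $r^t$, by running the recursion with the coordinates in $\mathcal Z$ held at zero. The only restriction on a column $a$ in $\mathcal Z$ is
$$\varphi_t(a):=\delta+a^\top r^t\ge-\tau_t\qquad(0\le t<R). \tag{14}$$
These columns are therefore i.i.d. Gaussian vectors conditioned on (14). Their projections onto $\mathcal U^\perp$ remain Gaussian and are independent of their projections onto $\mathcal U$. The latter determine $f_i(v^R)=\varphi_R(a_i)$. Blocks selected by these values thus have the property required in Section V-A.

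We claim that an unconditioned $a\sim\mathcal N(0,I/p)$ satisfies
$$\mathbb P\big(\text{(14) holds and }\varphi_R(a)\in[h',h'']\big)\ge c\rho\,(h''-h')\qquad(0\le h'<h''\le1/L). \tag{15}$$
With $b_a=\delta+a^\top w$, we have
$$\varphi_t(a)=b_a+2(b_a-\delta)\,g^\top v^t/\|w\|^2+2\langle a^\perp,Av^t\rangle .$$
Here $|v^t|\le Cp\rho$ and $|v^t-v^R|\le2s_t$. With probability $1-o(1)$, the vector $a^\perp$ satisfies $|\langle a^\perp,Av^R\rangle|\le1/(4L)$ and $|\langle a^\perp,A(v^t-v^R)\rangle|\le\tau_t/4$ for all $t$.

For such $a^\perp$, the values of $b_a$ giving $\varphi_R\in[h',h'']$ form an interval in $[-2/L,2/L]$ of length $(1+o(1))(h''-h')$. On this interval $|\varphi_t-\varphi_R|\le\tau_t/2+Cs_tL/p\le\tau_t$, so (14) holds. This proves (15).

In particular, (14) has probability at least $1/p$. As $\dim\mathcal U=O(L)$, a Gaussian tail bound gives $\max_{i\in\mathcal Z}\|P_{\mathcal U}a_i\|^2\le CL/p$ w.h.p.

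**Step 3: the blocks.** Let $c_0$ be a small constant, $c_1=\delta c_0/64$, and $J=\lfloor\gamma L\rfloor$ for a small $\gamma>0$. Set
$$h_0=c_1J\rho/4,\qquad h_l=2^l\rho L^2\ \ (1\le l\le J),\qquad n_l=\lfloor c_0p\rho h_l\rfloor,\qquad e_l=\sqrt{\delta n_l/p}.$$
By (15) and the Chernoff bound, w.h.p. we can select $n_0$ indices of $\mathcal Z$ with $f_i(v^R)\in[0,h_0]$. Likewise we can select $n_l$ indices with $f_i(v^R)\in(h_l/2,h_l]$ for each $l\ge1$. Take
$$d=k_0=\lfloor\eta'n_0\rfloor\asymp mL,\qquad \sqrt{k_l}=\sqrt{k_0}\,\frac{e_l}{8h_l}\quad(l\ge1).$$
Then $\sum_{l\ge1}\sqrt{k_l}=O(\sqrt{k_0}/L)$ and $\min_lk_l/n_l\asymp4^{-J}L^{-3}$. Since $m\ge p^c$, condition (10) holds for small $\gamma$.

**Step 4: the planted gain.** By (3), w.h.p. $\|\tilde E_{ll'}\|\le Ce_{l'}$ for all $l\le l'$. Fix a frame $V_0$. Conditioning on $\tilde A_0$ and using (3) again, all singular values of $\tilde E_{l0}V_0$ exceed $e_l/2$ for every $l\ge1$, w.h.p.

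Let $V_l$ be the polar factor of $-\tilde E_{l0}V_0$. For small $\eta$, (11) gives
$$2\chi_l^\top\tilde E_{l0}\chi_0\le-\tfrac12e_l\sqrt{k_0k_l},\qquad |z_l|\le2k_l .$$
The linear cost of block $l\ge1$ in (12) and its interaction with block $0$ therefore sum to at most
$$2h_lk_l-\tfrac12e_l\sqrt{k_0k_l}=-\frac{k_0e_l^2}{32h_l}\le-c_1k_0\rho .$$
Every scale thus gains the same amount, while block $0$ pays its linear cost only once. That cost is at most $2k_0h_0=c_1Jk_0\rho/2$.

The remaining terms of (12) are $o(Jk_0\rho)$:

- The term $\chi_0^\top\tilde E_{00}\chi_0$ is $O(k_0\rho\sqrt L)$.
- Since $e_{l'}\sqrt{k_{l'}}=O(\rho\sqrt{k_0})$, the terms with $1\le l\le l'$ total $O(J\rho\sqrt{k_0}\sum_{l\ge1}\sqrt{k_l})=O(k_0\rho)$.
- The term $\|P_{\mathcal U}Az\|^2$ is $O(k_0^2L/p)=o(k_0\rho)$.

Hence $F'(v^R+z)\le F(v^R)-cm\rho L^2$ w.h.p. under the planted law. Together with Lemma 6, this proves Proposition 3 with $\Lambda=F(v^R)-m\rho L^{1.95}$. ∎

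## VI. Conclusion

The ML solution of the Gaussian MIMO problem can be found in polynomial time down to half the SNR of perfect recovery. Decoders that are never wrong can be efficient above $\alpha_c(\delta)$ and, under Conjecture 1, cannot be efficient below it.

Several questions remain. The lower bound does not cover algorithms that may err with small probability, and their complexity for $\alpha<1/2$ is open. We have not treated $\alpha=\alpha_c(\delta)$ or sublogarithmic SNR. Finally, our exact decoder is polynomial with high probability, and we do not know whether polynomial expected time is possible in the same range.

## Appendix

### A. Proof of Lemma 4

We use the following inequality [20]. If $Y_j$ are independent centered matrices whose dimensions are at most $p^C$, then
$$\mathbb E\Big\|\sum_jY_j\Big\|^2\le CL^2\max\Big\{\Big\|\sum_j\mathbb EY_jY_j^\top\Big\|,\ \Big\|\sum_j\mathbb EY_j^\top Y_j\Big\|,\ \mathbb E\max_j\|Y_j\|^2\Big\}. \tag{16}$$
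Note that $\operatorname{Var}\operatorname{tr}(W_jB)\le2\|B\|_F^2$ for any fixed $B$. Applying (16) to the matrix with columns $\operatorname{vec}(W_j)$ shows that the Gram matrix $\mathsf K=[\operatorname{tr}W_jW_l]$ satisfies $\mathbb E\|\mathsf K\|=\widetilde O(p+d^2)=\widetilde O(d^2)$.

The matrix $M$ is four times the average, over all index sets $Q$, of its restriction to block rows in $Q$ and block columns outside $Q$. It suffices to bound the expected norm of each restriction. Fix $Q$ and condition on the $\gamma_l$ with $l\notin Q$. The restriction is a sum of independent centered matrices $Y_j$, $j\in Q$, where $Y_j$ has the single nonzero block row $[W_lW_j]_{l\notin Q}$. We show that each quantity in (16) has expectation $\widetilde O(d^2p)$.

First, $\sum_j\mathbb EY_jY_j^\top$ is block diagonal with blocks $(d+1)\sum_lW_l^2$. Moreover $\|\sum_lW_l^2\|\le\max_l\|\gamma_l\|^2\|\Gamma\|^2+p$, which has expectation $O(dp)$.

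Second, let $x=(x_l)$ be a unit block vector. The variance bound, applied to each coordinate of $Y_jx$, gives
$$\mathbb E\Big\|\sum_lW_lW_jx_l\Big\|^2\le2\sum_{l,l'}\mathsf K_{ll'}\langle x_l,x_{l'}\rangle\le2\|\mathsf K_{Q^cQ^c}\| .$$
Summing over $j$ bounds the second quantity by $2p\|\mathsf K\|$.

Third, $W_j^2\preceq\|\gamma_j\|^2\gamma_j\gamma_j^\top+I_d$ and $W_l\gamma_j=\langle\gamma_l,\gamma_j\rangle\gamma_l-\gamma_j$. Hence
$$\|Y_j\|^2\le2\|\gamma_j\|^2\Big(\max_{l\notin Q}\langle\gamma_l,\gamma_j\rangle^2\,\|\Gamma\|^2+p\|\gamma_j\|^2\Big)+\Big\|\sum_lW_l^2\Big\| .$$
The maximum of the right side over $j$ has expectation $\widetilde O(d^2p)$.

Thus $\mathbb E\|M\|=\widetilde O(d\sqrt p)$, and Markov's inequality completes the proof. ∎

### B. Low-Degree Evidence for Conjecture 1

Let $\mathsf h_k$ be the orthonormal Hermite polynomials and $\lambda_k=\mathbb E\,\mathsf h_k(X)$. Then $\lambda_0=1$ and $\lambda_1=\lambda_2=\lambda_3=0$. Gaussian smoothing multiplies the $k$th coefficient by $(1-\varsigma)^{k/2}$, and $|\mathsf h_k(x)|\le C^k\max\{1,|x|\}^k$. Therefore $|\lambda_k|\le C^k\epsilon^{1-k/2}$ for $k\ge4$.

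As in [8], the projection of the likelihood ratio onto polynomials of degree at most $D$ has squared norm
$$\sum_{t\le D}\mathbb E\langle u,u'\rangle^t\sum_{a_1+\dots+a_N=t}\ \prod_{j=1}^N\lambda_{a_j}^2 ,$$
where $u,u'$ are independent uniform unit vectors. A nonzero term has $r\le t/4$ nonzero indices $a_j$. There are at most $2^tN^r$ such terms, each at most $C^t\epsilon^{2r-t}$. Also $N\epsilon^2\ge1$ and $\mathbb E\langle u,u'\rangle^t\le(t/d)^{t/2}$. The squared norm is thus at most
$$1+\sum_{4\le t\le D}\Big(\frac{Ct\sqrt N}{d\epsilon}\Big)^{t/2}.$$
This is $1+o(1)$ when $d\epsilon\ge N^{1/2+c}$ and $D=o(N^c)$.
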